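\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Local unitary equivalence of multi-party stabilizer states is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stabilizer states are a standard resource in quantum networks, and two of them carry the same entanglement when they are related by local unitaries. With one qubit per party, this relation was recently shown to be decidable in polynomial time. Its complexity for parties holding arbitrarily many qubits has remained unknown. Here, we prove that it is $\PSPACE$-hard, already for graph states. Hardness persists under the promise that the states are either exactly equivalent or have overlap at most $\varepsilon$ under all local unitaries. The proof treats local phase rotations as solutions of a system of linear congruences, and shows that this system can encode a polynomial-space computation. We also prove that equivalence under local phase rotations is $\PSPACE$-complete, and that the general problem for $N$ qubits can be solved in time $2^{O(N^2)}$.
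\end{abstract}

\section{Introduction}

Stabilizer states, and graph states in particular, are widely used in error correction, measurement-based computation and quantum networks. They have short classical descriptions, and most questions about them reduce to linear algebra over $\F_2$. A basic question is whether two such states are the same resource, that is, whether the parties can turn one into the other by applying unitaries to their own qubits. Ji, Chen, Wei and Ying asked whether this relation admits an efficient algorithm or a graph-theoretic description, \cite{Ji}. The answer turns out to depend on what a party is allowed to hold.

\subsection{One qubit per party}

For single-qubit parties the question is now settled. Equivalence under local Clifford gates is decidable in polynomial time, \cite{Bouchet,VdN}. General local unitaries reduce to Clifford gates and phase rotations, \cite{Gross,Zeng}, but are strictly more powerful than Clifford gates, \cite{Ji}. Claudet and Perdrix described them by graph moves and obtained a quasi-polynomial algorithm, \cite{CP}. A polynomial algorithm was then found by Zhang, \cite{Zhang}; see also \cite{Codes}, which treats stabilizer codes.

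\subsection{Multi-qubit parties}

A node of a network normally holds many qubits and can act on them jointly. In this setting Bravyi, Fattal and Gottesman classified the states of three parties, \cite{BFG}. Englbrecht, Kraft and Kraus related the Clifford classification for any number of parties to tuples of bilinear forms, and showed that there are infinitely many indecomposable states already for four parties, \cite{EKK}. For general local unitaries and arbitrary partitions, we know of neither an efficient algorithm nor a hardness result. The hardness results of \cite{CGQTZ,ES} concern other inputs, namely general tensors and tensor networks.

In this paper we answer the algorithmic question for arbitrary partitions. Local unitary equivalence of graph states is $\PSPACE$-hard, even approximately (Theorem~\ref{main}). Thus an efficient algorithm exists only if $\mathsf{P}=\PSPACE$, and short certificates exist only if $\mathsf{NP}=\PSPACE$. In the other direction, we give an exponential-time algorithm (Theorem~\ref{upper}).

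Our use of the Smith normal form for phase rotations comes from the classification of abelian symmetries of multi-Higgs potentials by Ivanov, Keus and Vdovin, \cite{IKV}. They add terms to the potential which exclude all unitaries except phase rotations. They then write the remaining conditions as linear congruences, governed by the Smith normal form of an integer matrix. Finally, they construct matrices with the permitted types of rows that realize prescribed groups. Our treatment of entangled states has three analogous steps, and the last step realizes an arbitrary polynomial-space computation. Linear congruences for the phases of single qubits appeared earlier in \cite{Gross,Ji}. The tools which we borrow from complexity theory are credited where they are used.

The text is organized as follows. Section~\ref{sec-states} fixes the notation and states the main theorem. In Section~\ref{sec-phases} we study phase rotations and derive the upper bounds. In Section~\ref{sec-realizable} we show which linear systems can be realized by pairs of states, and Section~\ref{sec-hard} completes the hardness proof. We conclude in Section~\ref{sec-conclusions}. The Appendices contain a normal form for local unitaries and a multilinearity test.

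\section{Stabilizer states of $n$ parties}\label{sec-states}

\subsection{States and local transformations}

Let $N$ qubits be divided among $n$ parties, party $j$ holding $m_j\ge1$ of them. Basis vectors are labeled by $x=(x_1,\dots,x_n)$ with $x_j\in\F_2^{m_j}$. A stabilizer state is specified by $N$ independent commuting Pauli operators which fix it. Up to an overall phase it has the form
\begin{equation}\label{state}
\psi=|C|^{-1/2}\sum_{x\in C} i^{\omega(x)}\ket{x}\,,
\end{equation}
where $C$ is an affine subspace of $\F_2^N$ and $\omega:C\to\Z_4$. Membership in $C$ and the values of $\omega$ are computable in polynomial time, \cite{DDM}. The graph state $\ket{G}$ has $C=\F_2^N$ and signs $\prod_{ab\in G}(-1)^{y_ay_b}$, where $y_a$ are the bits of $x$.

A {\em local unitary} is a product $U=U_1\otimes\dots\otimes U_n$ with $U_j\in U(2^{m_j})$. It is a {\em rephasing} if every $U_j$ is diagonal. We put
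\[
\ov(\psi,\psi')=\max_U\,|\langle\psi'|U|\psi\rangle|\,,
\]
and call the states {\em equivalent} if $\ov(\psi,\psi')=1$.

\subsection{The decision problem}

The input consists of two stabilizer states and the partition of the qubits. Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal{L}$ be a language in $\PSPACE$. Given a word $w$ and $0<\varepsilon<1$, one can construct, in time polynomial in $|w|$ and $1/\varepsilon$, two graphs $G,G'$ on the same vertex set and a partition of this set into parties such that:
\begin{enumerate}
\item if $w\in\mathcal{L}$, then $\ket{G}$ and $\ket{G'}$ are equivalent;
\item if $w\notin\mathcal{L}$, then $\ov(\ket{G},\ket{G'})\le\varepsilon$.
\end{enumerate}
\end{theorem}

\section{Finding local rephasings}\label{sec-phases}

\subsection{Heuristic picture}

A rephasing chosen by party $j$ is a table of $2^{m_j}$ angles. Such a table is large enough to record a long computation, provided that we can force it to be correct.

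Suppose that one party holds a string $x$, while another holds $x$ only modulo a fixed vector $d$. If their phases have to cancel, then the table of the first party must be invariant under the shift by $d$. In this way each extra party imposes one difference equation at all points of the table simultaneously. We will see that polynomially many such equations can express the rules of a Turing machine. Two further issues must be handled: the parties may use non-diagonal unitaries, and they may violate the equations at a few points only.

\subsection{The Smith normal form and upper bounds}

Write a rephasing as $U_j\ket{a}=e^{2\pi i\theta_j(a)}\ket{a}$. It maps (\ref{state}) to another state of this form if and only if $C=C'$ and
\begin{equation}\label{congr}
(M\theta)(x):=\sum_j\theta_j(x_j)\equiv\frac{\omega'(x)-\omega(x)}{4}\pmod 1\quad\mbox{for all }x\in C\,.
\end{equation}
An overall phase can be absorbed in $\theta_1$. The matrix $M$ has entries $0$ and $1$, with rows indexed by $C$ and columns by the pairs $(j,a)$.

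\begin{lemma}\label{smith}
All non-zero diagonal entries of the Smith normal form of $M$ divide $|C|$. Consequently, if $M\theta\equiv b/4\pmod 1$ has a real solution for an integer vector $b$, then it has a solution whose entries are multiples of $1/(4|C|)$.
\end{lemma}

\begin{proof}
Let $y$ be an integer vector in the real column space of $M$. Choose an origin in $C$ and expand $y$ in the characters of $C$. The coefficients are multiples of $1/|C|$. Since $y$ is a sum of functions of the individual $x_j$, each character which occurs is a $\pm1$-valued function of a single $x_j$. It is therefore an integer combination of columns of $M$. Thus $|C|\,y$ is also such a combination, which proves the first claim. For the second, take $y=4M\theta$.
\end{proof}

General unitaries reduce to a similar system. Call a unitary on $m$ qubits {\em triangular} if it sends each $\ket{y}$ to a phase times $\ket{\pi(y)}$, where the bits of $\pi(y)$ have the form $y_a+f_a(y_1,\dots,y_{a-1})$. In Appendix~\ref{app-normal} we prove:

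\begin{proposition}\label{normal}
If two stabilizer states are equivalent, then after suitable local Clifford gates are applied to each of them, they are related by a product of triangular unitaries.
\end{proposition}

\begin{theorem}\label{upper}
Equivalence of $N$-qubit stabilizer states under rephasings can be decided in polynomial space. Equivalence under all local unitaries can be decided in time $2^{O(N^2)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{smith}, (\ref{congr}) is solvable if and only if
\[
M\vartheta\equiv|C|(\omega'-\omega)\pmod{4|C|}
\]
has an integer solution. Solvability of linear congruences with the modulus given in unary is in $\mathsf{NC}^3$, \cite{MC}, and hence in polylogarithmic space. Our system and its modulus have size $2^{O(N)}$, and every entry can be recomputed when needed. This proves the first claim.

For the second, run through the $2^{O(N^2)}$ pairs of local Clifford gates in Proposition~\ref{normal}. For fixed permutations $\pi_j$, the phases satisfy (\ref{congr}) with $\omega'(\pi(x))$ in place of $\omega'(x)$. By Lemma~\ref{smith} they can be taken to be roots of unity of order dividing $2^{N+2}$. The products of triangular unitaries with such phases form a $2$-group. It permutes the $2^{2N+2}$ vectors $\zeta\ket{x}$, where $\zeta$ runs over these roots. We must decide whether some element maps the set $\{i^{\omega(x)}\ket{x}:x\in C\}$ to the corresponding set for $\psi'$. For permutation $2$-groups given by generators, this set transporter problem is solvable in polynomial time, \cite{Luks}. Each pair of Clifford gates therefore takes time $2^{O(N)}$.
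\end{proof}

\subsection{Excluding the other unitaries}

We now add parties which make rephasings optimal. Let $L_j:\F_2^K\to\F_2^{m_j}$ be linear maps such that each coordinate of $\xi\in\F_2^K$ is a function of some $L_j\xi$. For a quadratic form $Q$ on $\F_2^K$ without square terms, define
\begin{equation}\label{psiQ}
\psi_Q=2^{-K/2}\sum_{\xi}(-1)^{Q(\xi)}\,\ket{\xi}\ket{\xi}\bigotimes_j\ket{L_j\xi}\,.
\end{equation}
Each of the first $2K$ qubits is a separate party. Each register $\ket{L_j\xi}$ is one party, which we call {\em large}.

Applying Hadamard gates to all qubits except the first $K$ turns $\psi_Q$ into a graph state. The first $K$ vertices are joined to each other according to the monomials of $Q$. Every other vertex is joined to the variables occurring in the linear form which it held.

\begin{lemma}\label{rigid}
We have
\[
\ov(\psi_0,\psi_Q)=\max_{F}\Big|\E_\xi\,(-1)^{Q(\xi)}\prod_jF_j(L_j\xi)\Big|\,,
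\]
where the maximum is over complex functions with $|F_j|\le1$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Delta$. By convexity in each $F_j$, it is attained with $|F_j|=1$, that is, by a rephasing. So $\ov(\psi_0,\psi_Q)\ge\Delta$.

Now take any local unitary $U$, and let $V_t,V_t'$ be its factors on the two qubits holding $\xi_t$. Then $\langle\psi_Q|U|\psi_0\rangle$ equals
\[
\sum_{h\in\F_2^K}\E_\xi\,(-1)^{Q(\xi+h)}\prod_t\langle\xi_t+h_t|V_t|\xi_t\rangle\langle\xi_t+h_t|V'_t|\xi_t\rangle\prod_j\langle L_j\xi+L_jh|U_j|L_j\xi\rangle\,.
\]
In a $2\times2$ unitary matrix the diagonal entries have equal moduli, and so do the off-diagonal entries. Hence the $t$-th factor is a number $w_t(h_t)\ge0$ times a function of $\xi_t$ of modulus one, which may depend on $h_t$. By the Cauchy--Schwarz inequality, $w_t(0)+w_t(1)\le1$.

For fixed $h$, the function $Q(\xi+h)+Q(\xi)$ is affine in $\xi$. Its sign is therefore a product of functions of single coordinates. Each such function can be absorbed in a function of some $L_j\xi$. The term with a given $h$ thus has modulus at most $\Delta\prod_tw_t(h_t)$, and the sum over $h$ is at most $\Delta$.
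\end{proof}

\section{Realizable linear systems}\label{sec-realizable}

\subsection{Periodic systems}

Let $B$ be a vector space over $\F_2$. A {\em periodic system} on $B$ has finitely many unknown functions $s_v:B\to\F_2$ and equations
\begin{equation}\label{periodic}
\sum_{(v,g)\in e}s_v(x+g)=\beta_e\,.
\end{equation}
Here $e$ is a list of unknowns $v$ with shifts $g\in B$, and $\beta_e\in\F_2$. The system is {\em solvable} if some assignment satisfies all the equations at all $x\in B$. Its size is the length of the list of equations together with $\dim B$, so the number of points $x$ may be exponential in the size.

Call $X\subset B$ {\em consistent} if some assignment satisfies each equation $e$ at every $x$ such that $x$ and all $x+g$, $(v,g)\in e$, lie in $X$. The system is {\em $\gamma$-inconsistent} if no set of density at least $\gamma$ is consistent.

Write $D_ds(x)=s(x+d)+s(x)$. A periodic system is {\em elementary} if, with the unknowns collected in one map $f:B\to\F_2^l$, all its equations have the form
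\begin{equation}\label{elementary}
\lambda_i\cdot D_{d_i}f=\beta_i\,,\qquad \lambda_i\in\F_2^l\,,\quad d_i\ne0\,.
\end{equation}
Below, ``efficiently'' means in time polynomial in the size of the given system and in the inverses of the given parameters, which lie between $0$ and $1$.

\subsection{Realizing elementary systems}

\begin{proposition}\label{states}
Given an elementary system and $\gamma$, one can efficiently construct states $\psi_0,\psi_Q$ of the form (\ref{psiQ}) with the following properties. If the system is solvable, they are related by a rephasing. If it is $\gamma$-inconsistent, then $\ov(\psi_0,\psi_Q)\le2\gamma$.
\end{proposition}

\begin{proof}
Repeat each equation $r=2\lceil\log_2(1/\gamma)\rceil$ times, and number the resulting equations by $i=1,\dots,I$. Choose a coordinate function $\ell_i$ on $B$ with $\ell_i(d_i)=1$. Let $\xi=(x,\mu,\nu)\in B\times\F_2^I\times\F_2^l$, and let $x^{(i)}$ be the image of $x$ in $B/\langle d_i\rangle$. The $I+2$ large parties hold
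\[
(x,\nu)\,,\qquad\Big(x,\ \nu+\sum_i\mu_i\lambda_i\Big)\,,\qquad(x^{(i)},\mu_i)\quad(1\le i\le I)\,.
\]
Every coordinate of $\xi$ is held by one of them. Put $Q(\xi)=\sum_i\beta_i\mu_i\ell_i(x)$.

If $f$ solves the system, then $h_i=\lambda_i\cdot f+\beta_i\ell_i$ is invariant under $d_i$, and so is a function of $x^{(i)}$. We have
\begin{equation}\label{split}
Q(\xi)=\nu\cdot f(x)+\Big(\nu+\sum_i\mu_i\lambda_i\Big)\cdot f(x)+\sum_i\mu_ih_i(x^{(i)})\,.
\end{equation}
Each term is known to one party, so a rephasing by signs maps $\psi_0$ to $\psi_Q$.

For the second claim we use Lemma~\ref{rigid} and a Fourier decoding in the style of \cite{Hastad}. Let $F,F',F_i$ be the functions assigned to the large parties. For fixed $x$, let $A_x(y)$ and $A'_x(y)$, $y\in\F_2^l$, be the Fourier coefficients of $F(x,\cdot)$ and $F'(x,\cdot)$. Put
\[
\widehat F_i(x^{(i)},b)=\tfrac12\big(F_i(x^{(i)},0)+(-1)^bF_i(x^{(i)},1)\big)\,.
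\]
Averaging the expression in Lemma~\ref{rigid} first over $\nu$ and then over $\mu$ gives
\[
\sum_yA_x(y)A'_x(y)\prod_i\widehat F_i\big(x^{(i)},\,\lambda_i\cdot y+\beta_i\ell_i(x)\big)\,.
\]
Let $f(x)$ be a value of $y$ which maximizes the modulus of the product over $i$. Let $\rho_i(x)\le1$ be the modulus of its $i$-th factor at this value, and put $\rho=\prod_i\rho_i$. Parseval's identity and Cauchy--Schwarz give $\sum_y|A_x(y)A'_x(y)|\le1$. Therefore the correlation is at most $\E_x\rho(x)$.

Suppose that $f$ violates equation $i$ at $x$. The points $x$ and $x+d_i$ have the same image $x^{(i)}$, but give different second arguments of $\widehat F_i$. Hence
\[
\rho_i(x)^2+\rho_i(x+d_i)^2\le1\,,\qquad\mbox{so that}\qquad\rho_i(x)\rho_i(x+d_i)\le\tfrac12\,.
\]
This holds for all $r$ copies of the equation, which gives $\rho(x)\rho(x+d_i)\le2^{-r}$. It follows that $\{x:\rho(x)>2^{-r/2}\}$ is consistent, with the assignment $f$. Its density is less than $\gamma$, and so $\E_x\rho(x)\le\gamma+2^{-r/2}\le2\gamma$.
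\end{proof}

\subsection{An example}

Elementary equations can compare derivatives in different directions. Suppose that
\begin{equation}\label{gadget}
D_bw=0\,,\qquad D_cu=0\,,\qquad D_{b+c}(u+w)=0\,.
\end{equation}
Add these equations, evaluated at the points $z$, $z$ and $z+b$, respectively. The result is
\begin{equation}\label{compare}
D_bu(z)=D_cw(z)\,,
\end{equation}
and the derivation involves only the points $z$, $z+b$ and $z+c$.

For example, let $B=\F_2^3$ have basis $a_1,a_2,b$ and coordinates $x_1,x_2,x_3$. Take unknowns $w$ and $u_c$ for $c=a_1,\,a_2,\,a_1+a_2$. Impose (\ref{gadget}) for each $c$, together with $D_b\sum_cu_c=1$. By (\ref{compare}), these eight equations imply $D_{a_1}D_{a_2}w=1$, so there is no affine solution. There is a quadratic solution, $w=x_1x_2$ and $u_c=x_3D_cw$. The rephasing (\ref{split}) then contains doubly controlled $Z$ gates. Adding the equation $D_{a_1}w=0$ makes the system unsolvable.

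\subsection{Realizing all periodic systems}

The same device converts any periodic system into an elementary one.

\begin{proposition}\label{convert}
Given a periodic system and $\gamma$, one can efficiently construct an elementary system with the following properties. If the old system is solvable, so is the new one. If the old system is $(\gamma^4/2)$-inconsistent, the new one is $\gamma$-inconsistent.
\end{proposition}

\begin{proof}
Take the least $t$ with $2^t\ge6\gamma^{-4}$, and work on $B\oplus\F_2^t$. For each ordered pair of linearly independent vectors $a,b\in\F_2^t$, introduce a separate family of unknowns and equations as follows.
\begin{itemize}
\item For each old unknown $s_v$ there is an unknown $w_v$.
\item For each term $(v,g)$ of the old system and each $c\in\{g,g+a\}$, there is an unknown $u_{v,c}$. We impose (\ref{gadget}) on the pair $(u_{v,c},w_v)$, omitting its middle equation if $c=0$.
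\item For each old equation $e$ we impose
\begin{equation}\label{newe}
D_b\sum_{(v,g)\in e}(u_{v,g}+u_{v,g+a})=\beta_e\,.
\end{equation}
\end{itemize}
This system is elementary, since $b\ne0$ and $b+c\ne0$.

Suppose that the $s_v$ solve the old system. Choose linear forms $\alpha,\alpha'$ vanishing on $B$, with $\alpha(a)=\alpha'(b)=1$ and $\alpha(b)=\alpha'(a)=0$. Put $w_v=\alpha s_v$ and $u_{v,c}=\alpha'D_cw_v$. The function $D_cw_v$ is invariant under both $b$ and $c$, which gives (\ref{gadget}). At a point $z$ with $B$-component $x$, we have
\begin{equation}\label{shift}
(D_g+D_{g+a})w_v(z)=w_v(z+g)+w_v(z+g+a)=s_v(x+g)\,.
\end{equation}
Together with (\ref{compare}), this gives (\ref{newe}).

Conversely, let $Z$ be a consistent set of density at least $\gamma$ for the new system, and fix an assignment showing this. For $z_0,a,b\in\F_2^t$ put
\[
X=\{x\in B:\ x+z_0+\{0,a,b,a+b\}\subset Z\}\,.
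\]
For a subset of $\F_2^t$ of density $\delta$, the probability that it contains $z_0+\{0,a,b,a+b\}$ for random $z_0,a,b$ is the sum of the fourth powers of its Fourier coefficients. This is at least $\delta^4$. Applying this to the fibers of $Z$ and using convexity, we see that the mean density of $X$ is at least $\gamma^4$. Dependent pairs $a,b$ have probability at most $3\cdot2^{-t}\le\gamma^4/2$. So we can fix $z_0$ and independent $a,b$ for which $X$ has density at least $\gamma^4/2$.

Using the unknowns of this pair, define $s_v(x)=D_aw_v(x+z_0)$. Then (\ref{shift}) holds at $z=x+z_0$. If $x$ and all $x+g$, $(v,g)\in e$, lie in $X$, then all points needed to derive (\ref{compare}) at $z$ lie in $Z$. Equations (\ref{compare}), (\ref{newe}) and (\ref{shift}) now give the old equation $e$ at $x$. Thus $X$ is consistent.
\end{proof}

\section{Hardness for general partitions}\label{sec-hard}

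\subsection{Encoding a computation}

We encode the rules of a machine by binomials, following Mayr and Meyer, \cite{MM}, and let these binomials act as difference operators. To make the encoding robust we use multilinear polynomials, as in \cite{BFL}. The following version of the multilinearity test of \cite{BFL,FGLSS} is proved in Appendix~\ref{app-test}.

\begin{lemma}\label{test}
Let $q\ge4k$ and $s:\F_q^k\to\F_q$. Call a point bad if $s$ is not affine on some axis-parallel line through it. If the bad points have density $\eta\le1/(8k)$, then $s$ differs from a multilinear polynomial on a set of density at most $k\eta$.
\end{lemma}

We say that an assignment {\em fails at $x$} if at least one equation (\ref{periodic}) is false at $x$.

\begin{proposition}\label{machine}
Let $\mathcal{L}\in\PSPACE$. Given $w$, one can construct in polynomial time a periodic system and an integer $k\le|w|^{O(1)}$ with the following properties. If $w\in\mathcal{L}$, the system is solvable. If $w\notin\mathcal{L}$, every assignment fails on a set of density greater than $1/(18k)$.
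\end{proposition}

\begin{proof}
Take a deterministic one-tape machine which accepts the complement of $\mathcal{L}$ and uses $p=|w|^{O(1)}$ cells. We may assume that its head moves at every step, and that it has a unique accepting configuration $c^1$, in which it stops. Let $c^0$ be the initial configuration.

Configurations are strings in $\Sigma^p$ containing exactly one head symbol, which also records the state. A step is given by a rule that replaces $\sigma\tau$ by $\sigma'\tau'$ in cells $i,i+1$, with one head symbol on each side. Join two strings if one is obtained from the other by a rule, and let $\mathcal{K}$ be the connected component of $c^0$. All strings in $\mathcal{K}$ have one head. By determinism, the property that the run from a string reaches $c^1$ is preserved along edges in both directions. Hence $c^1\in\mathcal{K}$ if and only if $w\notin\mathcal{L}$.

Put $k=p|\Sigma|$, and let $q$ be a power of two with $4k\le q<8k$. Take $B=\F_q^k$, with coordinates $x_{i,\sigma}$. Let $\partial_{i,\sigma}$ be the difference operator along the corresponding unit vector. On multilinear polynomials it is the partial derivative. The unknowns are $\F_q$-valued functions $P$ and $P^b_i$, for $b=0,1$ and $1\le i\le p$. With $P^0_0=P^1_0=P$, the equations are
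\begin{align}
\partial_{i,\sigma}\partial_{i+1,\tau}P&=\partial_{i,\sigma'}\partial_{i+1,\tau'}P\quad\mbox{for every rule}\,,\label{e1}\\
P^b_i&=\partial_{i,c^b_i}P^b_{i-1}\,,\label{e2}\\
P^0_p+P^1_p&=1\,.\label{e3}
\end{align}
For every unknown $s$, unit vector $u$ and $t\in\F_q$, we add
\begin{equation}\label{e4}
s(x+tu)=s(x)+t\big(s(x+u)+s(x)\big)\,.
\end{equation}
Expanding the values in a basis of $\F_q$ over $\F_2$ gives a periodic system of polynomial size. For a string $c$, write $\partial^c=\prod_i\partial_{i,c_i}$.

If $w\in\mathcal{L}$, take
\[
P=\sum_{c\in\mathcal{K}}\ \prod_{i=1}^px_{i,c_i}\,,
\]
and define $P_i^b$ by (\ref{e2}). These polynomials are multilinear, so (\ref{e4}) holds. Each rule gives a bijection between the strings of $\mathcal{K}$ containing its left side and those containing its right side, which proves (\ref{e1}). Finally, $\partial^{c^0}P=1$ and $\partial^{c^1}P=0$, which proves (\ref{e3}).

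Now let $w\notin\mathcal{L}$. Then (\ref{e1})--(\ref{e3}) have no exact solution. Indeed, the difference operators commute, so (\ref{e1}) gives $\partial^cP=\partial^{c'}P$ for adjacent strings. Since $c^1\in\mathcal{K}$, (\ref{e2}) gives $P^0_p=P^1_p$, contrary to (\ref{e3}).

Suppose that an assignment fails on a set of density at most $\eta=1/(18k)$. By (\ref{e4}) and Lemma~\ref{test}, each unknown can be made multilinear by changing it on a set of density at most $k\eta$. Each equation in (\ref{e1})--(\ref{e3}) involves at most eight function values. After the change it therefore holds on a set of density at least $1-\eta-8k\eta\ge1/2$. The difference of its two sides is a multilinear polynomial, and a non-zero one vanishes on a set of density at most $k/q\le1/4$. So all these equations hold identically, a contradiction.
\end{proof}

\subsection{Enlarging the gap}

Next we let each point store the values of the unknowns at many other points. This is a simple translation-invariant form of the powering step in \cite{Dinur}.

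\begin{proposition}\label{amplify}
Given a periodic system, $\eta$ and $\gamma$, one can efficiently construct a periodic system with the following properties. If the old system is solvable, so is the new one. If every assignment of the old system fails on a set of density greater than $\eta$, the new one is $\gamma$-inconsistent.
\end{proposition}

\begin{proof}
Put $\kappa=\sqrt{\eta\gamma}$. By \cite{NN,AGHP}, one can construct in time polynomial in $\dim B$ and $1/\kappa$ a multiset $H\subset B$ with $|\E_{h\in H}\chi(h)|\le\kappa$ for every non-trivial character $\chi$. Let $\Gamma$ consist of $0$ and all the shifts in the old system. Introduce unknowns $s_{v,u}$ for $u\in H+\Gamma$, with equations
\begin{align*}
s_{v,u}(x)+s_{v,u'}(x+u+u')&=0&&(u\ne u')\,,\\
\sum_{(v,g)\in e}s_{v,h+g}(x)&=\beta_e&&(h\in H)\,.
\end{align*}
An old solution gives a new one by $s_{v,u}(x)=s_v(x+u)$.

Let $X$ be a consistent set of density $\delta_X\ge\gamma$ for the new system. Define $s_v(x+u)=s_{v,u}(x)$ for $x\in X$, and extend $s_v$ arbitrarily to $B$. The first family of equations makes this well defined. The second shows that all old equations hold at every point of $X+H$. Let $Y$ be the complement of $X+H$, with density $\delta_Y$. Fourier expansion and Cauchy--Schwarz give
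\[
0=\E_{y\in B,\,h\in H}\,1_Y(y)1_X(y+h)\ge\delta_X\delta_Y-\kappa\sqrt{\delta_X\delta_Y}\,.
\]
Hence $\delta_Y\le\kappa^2/\gamma=\eta$, contrary to the assumption on the old system.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\gamma=\varepsilon/2$. Start with the system of Proposition~\ref{machine}. Apply Proposition~\ref{amplify} with parameters $1/(18k)$ and $\gamma^4/2$, and then Proposition~\ref{convert} with parameter $\gamma$. The resulting elementary system is solvable if $w\in\mathcal{L}$ and $\gamma$-inconsistent otherwise. Proposition~\ref{states} gives states $\psi_0,\psi_Q$ which are related by a rephasing in the first case and have $\ov(\psi_0,\psi_Q)\le\varepsilon$ in the second. The Hadamard gates described after (\ref{psiQ}) turn them into graph states without changing $\ov$.
\end{proof}

\begin{corollary}
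\begin{enumerate}
\item Equivalence of stabilizer states under rephasings is $\PSPACE$-complete.
\item Unless $\mathsf{NP}=\PSPACE$, there is no set of efficiently checkable moves such that two graph states are equivalent exactly when polynomially many moves connect them.
\item Unless $\mathsf{QCMA}=\PSPACE$, there is no polynomial bound on the size of the local circuits needed to convert a graph state into an equivalent one with overlap at least $1/2$. Here the circuits use a fixed universal gate set and local ancillas, and the target is $\ket{G'}\ket{0\dots0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use the states $\psi_0,\psi_Q$ above and Theorem~\ref{upper}. In (2), a sequence of moves would be an $\mathsf{NP}$ certificate.

For (3), take $\varepsilon=1/4$ and use the circuits as a classical witness. The verifier prepares $\ket{G}\ket{0\dots0}$, runs the circuits and tests for the target. If $w\in\mathcal{L}$, the assumed circuits pass with probability at least $1/4$. Any local circuit whose ancillas are projected onto $\ket{0\dots0}$ acts as a contraction, and a contraction is a convex combination of unitaries. So if $w\notin\mathcal{L}$, every witness passes with probability at most $1/16$.
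\end{proof}

\section{Conclusions}\label{sec-conclusions}

We have shown that the efficient classification of stabilizer entanglement does not extend from single qubits to arbitrary network nodes, unless $\mathsf{P}=\PSPACE$. The difficulty is already present for rephasings. Their congruences can realize every periodic linear system, and such systems can encode polynomial-space computations. Neither non-diagonal unitaries nor a large error tolerance remove this difficulty.

For rephasings our bounds match. For general local unitaries they do not quite match: the problem is $\PSPACE$-hard and lies in $\mathsf{EXP}$, and we have not proved that it lies in $\PSPACE$. The obstacle is that the phase equation is quadratic in the unknown permutations of Proposition~\ref{normal}. We also stress that both the number of parties and their sizes grow in our construction, so Theorem~\ref{main} makes no claim when either is bounded.

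\appendix

\section{A normal form for local unitaries}\label{app-normal}

Here we prove Proposition~\ref{normal}. For single qubits it follows from \cite{Gross,Zeng}, and related results for several code blocks appear in \cite{Chen}. We place both stabilizer groups in one Sylow subgroup, a device familiar from the isomorphism problem for Cayley graphs.

A compact Lie group $S$ is {\em $2$-toral} if its identity component $S^0$ is a torus and $S/S^0$ is a $2$-group. Every compact Lie group contains a $2$-toral subgroup into which each of its finite $2$-subgroups can be conjugated, \cite[Appendix]{JMO}.

\begin{lemma}\label{monomial}
A $2$-toral subgroup $S$ of $PU(\mathcal{H})$ normalizes a maximal commutative $*$-subalgebra of $\mathrm{End}(\mathcal{H})$.
\end{lemma}

\begin{proof}
The preimage of $S^0$ in $U(\mathcal{H})$ is compact, connected and nilpotent, hence a torus. It generates an $S$-invariant commutative $*$-algebra. Enlarge this to an algebra $\mathcal{D}$ which is maximal among the $S$-invariant ones.

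Suppose that a minimal projection $e\in\mathcal{D}$ has rank greater than one. Its stabilizer $S_e$ acts on $\mathrm{End}(e\mathcal{H})$ through a finite $2$-group, since $S^0$ acts trivially there. If this group is trivial, let $y$ be any non-scalar unitary on $e\mathcal{H}$. Otherwise, let $y$ represent one of its non-trivial central elements. In both cases $y$ generates an $S_e$-invariant commutative $*$-algebra. Its translates under $S$, together with $\mathcal{D}$, generate a larger $S$-invariant commutative $*$-algebra. This is a contradiction, so all minimal projections of $\mathcal{D}$ have rank one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{normal}]
Let $U\psi=\psi'$. Stabilizer elements supported on a single party can be turned, by a local Clifford gate, into operators fixing separate qubits in the state $\ket{0}$. Since $U$ preserves the supports of the marginals, we may discard these qubits from both states. Then no non-trivial stabilizer element is supported on one party. By symplectic duality, both stabilizer groups now project onto the whole Pauli group $\mathcal{P}_j$ of each party, modulo phases.

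Let $V,V'$ be the images of these groups in $\prod_jPU(2^{m_j})$, and let $\mathcal{G}$ be the compact subgroup preserving the line of $\psi'$. Both $V'$ and $UVU^\dagger$ are finite $2$-subgroups of $\mathcal{G}$. After multiplying $U$ by an element of $\mathcal{G}$, we may assume that they lie in one $2$-toral subgroup $S$. Its projection $S_j$ is $2$-toral and contains both $\mathcal{P}_j$ and $U_j\mathcal{P}_jU_j^\dagger$. Let $\mathcal{D}_j$ be the algebra given for $S_j$ by Lemma~\ref{monomial}.

Distinct Pauli operators transform by distinct characters under conjugation by $\mathcal{P}_j$. Hence every $\mathcal{P}_j$-invariant space of operators is spanned by Pauli operators. This applies to $\mathcal{D}_j$ and to $U_j^\dagger\mathcal{D}_jU_j$. Clifford gates on the two sides therefore make both algebras diagonal, and then $U_j$ is a permutation matrix with phases.

The group $S_j$ permutes the basis lines through a transitive $2$-group. So it preserves a chain of partitions in which every block is halved at each step. This chain is invariant under all translations of $\F_2^{m_j}$, and so is its preimage under $U_j$. Both chains thus consist of the cosets of complete flags of subspaces. Linear changes of basis are Clifford gates, and they turn both chains into the partitions by initial bits. A permutation preserving these partitions has the required triangular form.
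\end{proof}

\section{The multilinearity test}\label{app-test}

Here we prove Lemma~\ref{test}. We show by induction on $j\le k$ that a function $s$ on $\F_q^j$ whose bad points have density
\[
\eta\le\frac{(1-1/q)^j}{6k}
\]
differs from a multilinear polynomial on a set of density at most $j\eta$. This suffices, since $(1-1/q)^k\ge3/4$. The case $j=0$ is trivial.

Among the $q$ slices with fixed last coordinate, there are two in which the bad points have density at most $\eta'=\eta q/(q-1)$. Apply the induction hypothesis to both, and let $P$ be the multilinear polynomial interpolating the two results. In each direction, $s$ is affine on all but a fraction $\eta$ of the lines. If $s$ is affine on a line in the last direction and agrees with $P$ at the two chosen slices, it agrees with $P$ on that whole line. So the density $\delta$ of the set $\{s\ne P\}$ satisfies
\[
\delta\le\eta+2(j-1)\eta'\le3j\eta\le\tfrac12\,.
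\]

Let $\delta_L$ be the density of this set on an axis-parallel line $L$. If $s$ is affine on $L$, then $\delta_L$ is $0$, $1-1/q$ or $1$, so that $\delta_L(1-\delta_L)\le\delta_L/q$. On the other lines, $\delta_L(1-\delta_L)\le1/4$. The Efron--Stein inequality bounds the variance of a function on a product space by the sum of its mean variances along the coordinates. Applied to the indicator of $\{s\ne P\}$, it gives
\[
\frac{\delta}{2}\le\delta(1-\delta)\le j\Big(\frac{\delta}{q}+\frac{\eta}{4}\Big)\le\frac{\delta}{4}+\frac{j\eta}{4}\,.
\]
Hence $\delta\le j\eta$, which completes the induction.

\end{document}
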